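# pcf and infinite free subsets: stronger conclusions and the exact bound

Claude

*Autonomous unpublished manuscript*

## Annotated Content

**§1 Operations which respect pcf**

[Shelah [Sh513, 2.7] proved that $\mathrm{pp}(\aleph_\omega)>\aleph_{\omega_1}$ implies $\mathrm{IND}(\aleph_\omega)$: every algebra on $\aleph_\omega$ with countably many functions has an infinite independent subset. We strengthen the conclusion (§2), find a second sufficient condition (§3), and show that the bound $\aleph_{\omega_1}$ is exact (§5). This section prepares §2 and §3.]

**§2 Large pp gives longer free sets, and one sequence for all models**

[Under Shelah's hypothesis, for $\delta=\omega$ and for a club of $\delta<\omega_1$, every algebra on $\aleph_\delta$ has a free set spread over cardinals of order type $\delta$. If also $2^{\aleph_0}<\aleph_\omega$, then after collapsing the continuum a single sequence of $\aleph_n$'s has the Approachable Bounded Subset Property.]

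**§3 An ultrafilter not decided by $|\mathfrak a|$ sets gives a free set**

[The rank hypothesis of [Sh513, 2.6] is replaced by a hypothesis on one ultrafilter. Consequently, if $\mathrm{cf}(\mu)=\aleph_0$, $2^{\aleph_0}<\mu$ and $\mathrm{IND}(\mu)$ fails, then $\mathrm{pp}(\mu)$ is computed by $\omega$-sequences modulo the finite sets.]

**§4 Long chains of functions exclude free sets**

[If every ${}^{\omega_n}\omega_n$, $n\ge1$, has a chain of length $\aleph_\omega$ modulo the bounded sets, then $\mathrm{IND}(\aleph_\omega)$ fails.]

**§5 The bound $\aleph_{\omega_1}$ cannot be lowered**

[This is the main theorem. For every countable $\alpha$, relative to a supercompact cardinal, it is consistent that CH holds, $\mathrm{pp}(\aleph_\omega)=2^{\aleph_\omega}=\aleph_{\omega+\alpha+1}$, and $\mathrm{IND}(\aleph_\omega)$ fails.]

**§6 What remains open**

[In the model of §5, $\aleph_\omega$ is not a strong limit. The exact bound in the strong limit case is not determined here.]

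## §1 Operations which respect pcf

References to [Sh513] use the numbering of the arXiv version.

**1.1 Notation.** 1) An algebra $M$ has finitary functions, countably many unless we say otherwise. The subalgebra generated by $X$ is $c\ell_M(X)$. The set $X$ is *independent*, or *free*, if $x\notin c\ell_M(X\setminus\{x\})$ for all $x\in X$.

2) $\mathrm{IND}(\lambda)$ says that for every algebra $M$ on $\lambda$ there are $\alpha_n<\lambda$ with $\alpha_n\notin c\ell_M\{\alpha_m:m>n\}$ for all $n<\omega$. This is $\mathrm{IND}^0(\lambda,\aleph_0)$, the weakest version in [Sh513, 2.4]. By [Sh513, 2.5(5)] it is equivalent to the existence of infinite independent sets.

3) $\mathfrak a$ is an infinite set of regular cardinals with $|\mathfrak a|^+<\min\mathfrak a$. For functions, $f<g$ means everywhere smaller.

4) A forcing is $\tau$-*closed* if decreasing sequences of length $<\tau$ have lower bounds. $\mathrm{Col}(\tau,\nu)$ consists of the partial functions from $\tau$ to $\nu$ of size $<\tau$.

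**1.2 Fact** ([Sh:g]; see [AM]). Let $J_{<\theta}=\{\mathfrak b\subseteq\mathfrak a:\mathrm{pcf}(\mathfrak b)\subseteq\theta\}$ and $J_{\le\theta}=J_{<\theta^+}$.

1) $\prod\mathfrak a/J_{<\theta}$ is $\theta$-directed, and $\mathrm{pcf}(\mathfrak b)$ has a last member for nonempty $\mathfrak b\subseteq\mathfrak a$.

2) There are generators $\mathfrak b_\theta\in J_{\le\theta}$, for $\theta\in\mathrm{pcf}(\mathfrak a)$, such that each $J_{<\mu}$ is generated by the $\mathfrak b_\theta$ with $\theta<\mu$. Let $J_\theta=J_{<\theta}+(\mathfrak a\setminus\mathfrak b_\theta)$. Then $\mathrm{tcf}(\prod\mathfrak a/J_\theta)=\theta$, and an ultrafilter $D$ has $\mathrm{cf}(\prod\mathfrak a/D)=\theta$ iff $D\cap J_\theta=\emptyset$.

3) Let $\mathfrak b\subseteq\mathfrak a$, $\mathfrak c\subseteq\mathrm{pcf}(\mathfrak b)$ and $|\mathfrak c|<\min\mathfrak c$. Then $\mathrm{pcf}(\mathfrak c)\subseteq\mathrm{pcf}(\mathfrak b)$, and each member of $\mathrm{pcf}(\mathfrak c)$ lies in $\mathrm{pcf}(\mathfrak c')$ for some $\mathfrak c'\subseteq\mathfrak c$ of size $\le|\mathfrak b|$.

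4) If $\mathfrak a$ is an interval of regular cardinals then so is $\mathrm{pcf}(\mathfrak a)$, and $|\mathrm{pcf}(\mathfrak a)|\le|\mathfrak a|^{+3}$. Also $\mathrm{pp}(\aleph_\omega)=\max\mathrm{pcf}\{\aleph_n:k\le n<\omega\}$ for each $k\ge2$.

**1.3 Definition.** 1) An *operation* on $\mathfrak a$ is a map $\Phi:\mathcal P(\mathfrak a)\to\mathcal P(\mathfrak a)$ such that $\mathfrak b\subseteq\Phi(\mathfrak b)=\bigcup\{\Phi(s):s\subseteq\mathfrak b\text{ finite}\}$. It *respects pcf* if it maps every $J_{<\theta}$ into itself.

2) For an algebra $M$ on $\sup\mathfrak a$ and $\bar\alpha\in\prod\mathfrak a$, define the operation
$$\Phi_{M,\bar\alpha}(\mathfrak b)=\bigl\{\tau\in\mathfrak a:\ c\ell_M\bigl(\sup(\mathfrak a\cap\tau)\cup\{\alpha_\sigma:\sigma\in\mathfrak b\}\bigr)\cap[\alpha_\tau,\tau)\ne\emptyset\bigr\}.$$

3) Let $H:\prod\mathfrak a\to\prod\mathfrak a$. An $H$-*limit* is the pointwise supremum of a sequence $\langle f_i:i<\rho\rangle$ in $\prod\mathfrak a$, where $\rho$ is regular, $|\mathfrak a|<\rho<\min\mathfrak a$, and $f_i,H(f_i)<f_{i'}$ whenever $i<i'$. There are $H$-limits above any given function.

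The following is a version of [Sh513, 2.6(2)] which covers all sufficiently large $H$-limits at once.

**1.4 Claim.** *Assume $|\mathrm{pcf}(\mathfrak a)|<\min\mathfrak a$. There is $H$ with the following property. For every algebra $M$ on $\sup\mathfrak a$ with fewer than $\min\mathfrak a$ functions there is $g\in\prod\mathfrak a$ such that $\Phi_{M,\bar\alpha}$ respects pcf for every $H$-limit $\bar\alpha>g$.*

*Proof.* For $\theta\in\mathrm{pcf}(\mathfrak a)$ let $\langle f^\theta_\xi:\xi<\theta\rangle$ be increasing and cofinal modulo $J_\theta$. Let $\xi_\theta(f)$ be the least $\xi$ with $f<_{J_\theta}f^\theta_\xi$, and put $H(f)=\sup_\theta f^\theta_{\xi_\theta(f)}$.

Fix a witness $\langle f_i:i<\rho\rangle$ for each $H$-limit $\bar\alpha$. The ordinals $\xi_\theta(f_i)$ increase strictly; let $\delta_\theta(\bar\alpha)<\theta$ be their supremum.

$(*)_1$ If $\delta_\theta(\bar\alpha)=\delta_\theta(\bar\alpha')$ then $\bar\alpha=\bar\alpha'$ modulo $J_\theta$.

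[Why? Let $\mathfrak d=\{\tau:\alpha_\tau<\alpha'_\tau\}$. Some $f'_i$ in the witness for $\bar\alpha'$ exceeds $\bar\alpha$ on all of $\mathfrak d$. Choose $l$ with $\xi_\theta(f'_i)<\xi_\theta(f_l)$. Then $f'_i<_{J_\theta}H(f_l)<\bar\alpha$, so $\mathfrak d\in J_\theta$. Now use symmetry.]

Let $\mathcal U$ be the family of finite unions of generators, so $|\mathcal U|<\min\mathfrak a$. For $\mathfrak b\in\mathcal U$ let $G_{\mathfrak b}$ be the set of restrictions of $H$-limits to $\mathfrak b$.

$(*)_2$ $|G_{\mathfrak b}|\le\max\mathrm{pcf}(\mathfrak b)$ for nonempty $\mathfrak b\in\mathcal U$.

[Why? Use induction on $\theta=\max\mathrm{pcf}(\mathfrak b)$. Choose one $H$-limit for each value of $\delta_\theta$. By $(*)_1$, any $H$-limit $\bar\alpha$ agrees with its representative on $\mathfrak b\setminus\mathfrak c$, for some $\mathfrak c\in\mathcal U\cap J_{<\theta}$. So $\bar\alpha\restriction\mathfrak b$ is determined by $\delta_\theta(\bar\alpha)$, $\mathfrak c$ and $\bar\alpha\restriction\mathfrak c$.]

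Given $M$ and $h\in G_{\mathfrak b}$, let
$$g^h(\tau)=\sup\bigl(\tau\cap c\ell_M(\sup(\mathfrak a\cap\tau)\cup\mathrm{Rang}(h))\bigr)<\tau .$$
If $\theta=\max\mathrm{pcf}(\mathfrak b)$, then by $(*)_2$ and 1.2(1) some $g_{\mathfrak b}$ bounds all these $g^h$ modulo $J_{\le\theta}$. Let $g_\emptyset=g^\emptyset$ and $g=\sup_{\mathfrak b\in\mathcal U}g_{\mathfrak b}$.

For an $H$-limit $\bar\alpha>g$ we have $\Phi_{M,\bar\alpha}(\mathfrak b)\subseteq\{\tau:g^{\bar\alpha\restriction\mathfrak b}(\tau)>g_{\mathfrak b}(\tau)\}$. This set is in $J_{\le\theta}$, and it is empty if $\mathfrak b=\emptyset$. By 1.2(2) and monotonicity we are done. $\square_{1.4}$

## §2 Large pp gives longer free sets, and one sequence for all models

Pereira observed that Shelah's proof gives, for each suitable internally approachable model $N$, a sequence of cardinals $\tau_n$ for which the ordinals $\sup(N\cap\tau_n)$ are free; see [Pe] and the introduction of [AB]. There the sequence depends on $N$. Adolf and Ben-Neria [AB] studied the following version, in which it is fixed.

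**2.1 Definition** ([AB]). Let $\langle\tau_n:n<\omega\rangle$ be an increasing sequence of regular cardinals with limit $\lambda$. It has the *Approachable Bounded Subset Property* (ABSP) if, for large regular $\chi$, every internally approachable $N\prec\mathcal H(\chi)$ in some club of models of size $<\lambda$ satisfies the following. With $\alpha_n=\sup(N\cap\tau_n)$, there is $m$ such that
$$F(\alpha_{d_1},\dots,\alpha_{d_r})\notin[\alpha_d,\tau_d)$$
for every finitary function $F\in N$ on $\lambda$ and all distinct $d,d_1,\dots,d_r\ge m$.

Of internal approachability we use only that $N$ is the union of a $\subseteq$-increasing sequence $\langle X_i:i<\rho\rangle$ of members of $N$, with $\rho\le|N|$ regular and uncountable.

**2.2 Theorem.** *Assume $\mathrm{pp}(\aleph_\omega)>\aleph_{\omega_1}$.*

*1) There is a club $C\subseteq\omega_1$ with $\omega\in C$ such that the following holds for $\delta\in C$. For every algebra $M$ on $\aleph_\delta$ there are a set $w\subseteq\aleph_\delta$ of successor cardinals, of order type $\delta$, and ordinals $\alpha_\tau<\tau$ for $\tau\in w$, such that whenever $\tau=\mu^+\in w$,*
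$$\tau\cap c\ell_M\bigl(\mu\cup\{\alpha_\sigma:\sigma\in w\setminus\{\tau\}\}\bigr)\subseteq\alpha_\tau .$$

*2) If $2^{\aleph_0}<\aleph_\omega$, then in the extension by $\mathrm{Col}(\omega,2^{\aleph_0})$ some subsequence of the $\aleph_n$'s has ABSP.*

**2.3 Remark.** The case $\delta=\omega$ of (1) contains Shelah's theorem. The property in (2) is equiconsistent with a cardinal below which the Mitchell orders are unbounded [AB], while $\mathrm{IND}(\aleph_\omega)$ is equiconsistent with one measurable [Ko]. The pigeonhole step in $\boxtimes$ below is the one in [Sh513, 2.3].

*Proof of 2.2.* Let $\mathfrak a=\{\aleph_{\xi+1}:3\le\xi<\omega_1\}$. By 1.2(3),(4) we have $\mathfrak a\subseteq\mathrm{pcf}(\mathfrak a\cap\aleph_\omega)$ and $|\mathrm{pcf}(\mathfrak a)|\le\aleph_3<\min\mathfrak a$.

By 1.2(3), every final segment of $\mathfrak a$ has a countable initial segment whose pcf goes beyond $\aleph_{\omega_1}$. So by 1.2(4) there is an increasing continuous sequence $\langle\delta_i:i<\omega_1\rangle$, with $\delta_0=3$ and $\delta_1=\omega$, such that the countable sets $\mathfrak a_i=\{\aleph_{\xi+1}:\delta_i\le\xi<\delta_{i+1}\}$ satisfy
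$$i<j\ \Rightarrow\ \mathfrak a_j\subseteq\mathrm{pcf}(\mathfrak a_i).$$

Call $\mathfrak b\subseteq\mathfrak a$ *$j$-large* if $\mathfrak a_j\not\subseteq\mathrm{pcf}(\mathfrak a\setminus\mathfrak b)$. Call a family of subsets of $\mathfrak a$ *rich* if it has a $j$-large member for every $j<\omega_1$.

$(*)$ If $\theta\in\mathfrak a_j\setminus\mathrm{pcf}(\mathfrak a\setminus\mathfrak b)$ and $i<j$, then $\theta\in\mathrm{pcf}(\mathfrak b\cap\mathfrak a_i)$ and $\mathfrak b$ is $i$-large.

[Why? We have $\theta\in\mathrm{pcf}(\mathfrak a_i)=\mathrm{pcf}(\mathfrak a_i\cap\mathfrak b)\cup\mathrm{pcf}(\mathfrak a_i\setminus\mathfrak b)$. If $\mathfrak a_i\subseteq\mathrm{pcf}(\mathfrak a\setminus\mathfrak b)$, then 1.2(3) would give $\theta\in\mathrm{pcf}(\mathfrak a\setminus\mathfrak b)$.]

$\boxtimes$ Let $\mathcal B$ be rich, let $\Phi$ respect pcf, let $s\subseteq\mathfrak a$ be finite and let $i<\omega_1$. Then there are $\tau\in\mathfrak a_i$ and a rich $\mathcal B'$ such that for every $\mathfrak b'\in\mathcal B'$ we have $\tau\notin\Phi(s\cup\mathfrak b')$, and $\mathfrak b'\cup\{\tau\}$ is included in a member of $\mathcal B$.

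[Why? Consider any $j>i$ with $s\subseteq\min\mathfrak a_j$. By richness and $(*)$ there are $\mathfrak b\in\mathcal B$, $\theta\in\mathfrak a_{j+1}$ and $\theta'\in\mathfrak a_j$ with $\theta,\theta'\notin\mathrm{pcf}(\mathfrak a\setminus\mathfrak b)$. The set $\mathfrak b'_j=\mathfrak b\cap\mathfrak b_{\theta'}$ is $j$-large, and $\Phi(s\cup\mathfrak b'_j)\in J_{\le\theta'}$. By $(*)$, $\mathfrak b\cap\mathfrak a_i\notin J_{\le\theta'}$. So we can choose $\tau^j\in\mathfrak b\cap\mathfrak a_i\setminus\Phi(s\cup\mathfrak b'_j)$. Some $\tau$ equals $\tau^j$ for uncountably many $j$. The corresponding sets $\mathfrak b'_j$ form a rich family, by $(*)$.]

Suppose we are given $i_n<\omega_1$ and operations $\Phi_n$ respecting pcf, for $n<\omega$. Start with $\mathcal B_0=\{\mathfrak a\}$. Apply $\boxtimes$ to $\mathcal B_n$, $\Phi_n$, $\{\tau_l:l<n\}$ and $i_n$ to obtain $\tau_n$ and $\mathcal B_{n+1}$. Each set $\{\tau_{n+1},\dots,\tau_m\}$ is included in a member of $\mathcal B_{n+1}$. Hence

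$\otimes$ $\tau_n\in\mathfrak a_{i_n}$ and $\tau_n\notin\Phi_n(\{\tau_m:m\ne n\})$.

In particular the $\tau_n$ are distinct.

1) Let $C=\{\omega\}\cup\{\delta:\delta_\delta=\delta\}$, and write $\delta\in C$ as $\delta_\gamma$. Extend $M$ trivially to $\aleph_{\omega_1}$. By 1.4 choose $\bar\alpha$ such that $\Phi_{M,\bar\alpha}$ respects pcf. Use $\otimes$ with $\Phi_n=\Phi_{M,\bar\alpha}$ and with $\langle i_n:n<\omega\rangle$ listing each $i<\gamma$ infinitely often. The set $w=\{\tau_n:n<\omega\}\setminus\{\aleph_4\}$ has order type at least $\omega\cdot\gamma\ge\delta$, and it is included in $\aleph_\delta$. So it is as required.

2) Let $\nu=2^{\aleph_0}$, $\lambda=\aleph_\omega$ and $\mathfrak c_k=\{\aleph_n:k\le n<\omega\}$ for $k\ge4$, all computed in $V$. Let $H_k$ be given by 1.4 for $\mathfrak c_k$. Let $G\subseteq\mathrm{Col}(\omega,\nu)$ be generic.

In $V$ there are at most $\nu$ operations $\Phi$ on the sets $\mathfrak c_k$ which respect pcf. Each induces such an operation on $\mathfrak a$, namely $\mathfrak b\mapsto\mathfrak b\cup\Phi(\mathfrak b\cap\mathfrak c_k)$. In $V[G]$ list the induced operations as $\langle\Psi_l:l<\omega\rangle$. Carry out the construction above with $i_n=0$ and $\Phi_n(\mathfrak b)=\bigcup_{l\le n}\Psi_l(\mathfrak b)$; each single step takes place in $V$. We obtain an infinite $w\subseteq\mathfrak a_0$ such that

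$\oplus$ if $\Phi\in V$ is an operation on $\mathfrak c_k$ which respects pcf in $V$, then all but finitely many $\tau\in w$ satisfy $\tau\notin\Phi(s)$ for all finite $s\subseteq w\cap\mathfrak c_k\setminus\{\tau\}$.

We show that the increasing enumeration of $w\setminus(\nu+1)$ has ABSP. Let $N=\bigcup_{i<\rho}X_i$ be as in 2.1, with $G$, $\langle H_k:4\le k<\omega\rangle$ and $\mathcal H((2^\lambda)^+)^V$ among its members. Suppose that for each $m$ some $F_m\in N$ shows that $m$ fails. All the $F_m$ lie in one $X_i$. Fix $k$ with $\nu+|N|<\min\mathfrak c_k$.

There is an algebra $M\in V$ on $\lambda$, with fewer than $\min\mathfrak c_k$ functions, such that $F(\bar x)\in c\ell_M(\bar x)$ for every finitary $F\in X_i$ on $\lambda$. To get it, cover names for these functions by a set in $V$ of size $\le\nu+|X_i|$. For each name and each condition, take the function which returns the decided value, if there is one. By elementarity we may take $M\in N$, and also $g\in N$, where $g$ is given in $V$ by 1.4.

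Choose $f_\varepsilon\in N\cap(\prod\mathfrak c_k)^V$, for $\varepsilon<\rho$, above $g$, above $\tau\mapsto\sup(X_\varepsilon\cap\tau)$, and above $f_\zeta$ and $H_k(f_\zeta)$ for all $\zeta<\varepsilon$. This is possible. The ranges of $g$ and of all these $f_\zeta,H_k(f_\zeta)$ are included in one $X_\eta$ with $\eta\ge\varepsilon$. The function $\tau\mapsto\sup(X_\eta\cap\tau)$ belongs to $N$. It is dominated by a function from $V$, which by elementarity can be found in $N$.

The supremum of the $f_\varepsilon$ is $\bar\alpha=\langle\sup(N\cap\tau):\tau\in\mathfrak c_k\rangle$. Since $G$ is countable in $V[G]$, one condition in $G$ decides $f_\varepsilon$ for $\rho$ many $\varepsilon$. So $\bar\alpha\in V$, and in $V$ it is an $H_k$-limit above $g$. Now $\oplus$, applied to $\Phi_{M,\bar\alpha}$, contradicts the choice of $F_m$ for large $m$. $\square_{2.2}$

## §3 An ultrafilter not decided by $|\mathfrak a|$ sets gives a free set

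Shelah's general result [Sh513, 2.6] derives $\mathrm{IND}(\sup\mathfrak a)$ from the assumption that the sequence of ideals $J_{<\theta}$ has rank at least $|\mathfrak a|^+$. Here no assumption on the rank is made.

**3.1 Definition.** An ultrafilter $D$ on $\mathfrak a$ is *decided* if it includes a filter $F$, generated by at most $|\mathfrak a|$ sets, such that $\mathrm{tcf}(\prod\mathfrak a/F)=\mathrm{cf}(\prod\mathfrak a/D)$.

By 1.2(2), if $|\mathrm{pcf}(\mathfrak a)|\le|\mathfrak a|$ then every ultrafilter is decided.

**3.2 Theorem.** *Assume that $|\mathrm{pcf}(\mathfrak a)|<\min\mathfrak a$ and some ultrafilter $D$ on $\mathfrak a$ is not decided. Then every algebra $M$ on $\sup\mathfrak a$ with fewer than $\min\mathfrak a$ functions has an infinite independent subset.*

*Proof.* Let $\theta=\mathrm{cf}(\prod\mathfrak a/D)$. By 1.4 choose $\bar\alpha$ such that $\Phi=\Phi_{M,\bar\alpha}$ respects pcf. We use the usual rank analysis of trees which branch in $D$. For $\tau\in\mathfrak a$ and finite $s\subseteq\mathfrak a$, define $r_\tau(s)\in\mathrm{Ord}\cup\{\infty\}$ by
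$$r_\tau(s)\le\gamma\iff\tau\in\Phi(s)\ \text{ or }\ \{\sigma:r_\tau(s\cup\{\sigma\})<\gamma\}\in D .$$
If $0<r_\tau(s)<\infty$, then $A_{\tau,s}=\{\sigma:r_\tau(s\cup\{\sigma\})<r_\tau(s)\}$ belongs to $D$. If $r_\tau(s)=\infty$, then $\{\sigma:r_\tau(s\cup\{\sigma\})=\infty\}\in D$. Let $E=\{\tau:r_\tau(\emptyset)<\infty\}$.

Suppose $E\in D$. If $\mathfrak b$ meets every $A_{\tau,s}$, then for each $\tau\in E$ we can lower $r_\tau$ to $0$ by adding finitely many members of $\mathfrak b$. So $E\subseteq\Phi(\mathfrak b)$, and hence $\mathfrak b\notin J_{<\theta}$. Thus each member of $J_{<\theta}$ is disjoint from some $A_{\tau,s}$. The filter generated by $\mathfrak b_\theta$ and the $A_{\tau,s}$ therefore includes the filter dual to $J_\theta$. So $D$ is decided, a contradiction.

Hence $E\notin D$. Let $\mu$ be least with $\mathfrak a\cap\mu\in D$. As $D$ is not principal, $\mathfrak a\cap(\tau,\mu)\in D$ for each $\tau<\mu$. Choose $\tau_0<\tau_1<\dots$ in $\mathfrak a\cap\mu\setminus E$ such that
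$$r_{\tau_l}(\{\tau_{l+1},\dots,\tau_n\})=\infty\qquad\text{for all }l<n .$$
At each step there are finitely many demands, each satisfied on a set in $D$.

Now $\tau_l\notin\Phi(\{\tau_n:n>l\})$, and $\alpha_{\tau_n}<\sup(\mathfrak a\cap\tau_l)$ for $n<l$. So $\{\alpha_{\tau_n}:n<\omega\}$ is infinite and independent. $\square_{3.2}$

Shelah asks in [Sh666, §1] whether the following equality holds for every singular $\mu$ of countable cofinality.

**3.3 Conclusion.** *If $\mathrm{cf}(\mu)=\aleph_0$, $2^{\aleph_0}<\mu$ and $\mathrm{IND}(\mu)$ fails, then $\mathrm{pp}(\mu)$ is the supremum of the cardinals $\mathrm{tcf}(\prod_n\lambda_n/J^{\mathrm{bd}}_\omega)$, over increasing sequences of regular cardinals $\lambda_n$ with limit $\mu$.*

*Proof.* Let $\theta=\mathrm{cf}(\prod\mathfrak a/D)$, where $\mathfrak a$ is countable and cofinal in $\mu$ and $D$ contains no bounded set. We may assume $\min\mathfrak a>2^{\aleph_0}\ge|\mathrm{pcf}(\mathfrak a)|$. By 3.2, $D$ is decided by some sets $A_k$, $k<\omega$. Choose $\lambda_n\in\bigcap_{k\le n}A_k$ increasing to $\mu$. Then $\mathrm{tcf}(\prod_n\lambda_n/J^{\mathrm{bd}}_\omega)=\theta$. $\square_{3.3}$

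**3.4 Remark.** As a condition on sequences of ideals, the hypothesis of 3.2 does not imply large rank. Suppose $\mathfrak a$ has order type $\omega$, and the generators for $\sup\mathfrak a<\theta<\max\mathrm{pcf}(\mathfrak a)$ form an infinite maximal almost disjoint family. Then Shelah's rank is finite, but no ultrafilter giving $\max\mathrm{pcf}(\mathfrak a)$ is decided. We do not claim that this configuration is consistent. For abstract PCF spaces lacking convergent sequences, see [Ma], which extends work of Pereira.

## §4 Long chains of functions exclude free sets

For $f,g\in{}^\tau\tau$, write $f<^*g$ if $f(\beta)<g(\beta)$ for all large $\beta<\tau$. The next proof adapts the familiar argument by which a function above all canonical functions refutes Chang's conjecture.

**4.1 Claim.** *Assume that for every $n\ge1$ there is a $<^*$-increasing sequence $\langle g^n_\xi:\xi<\aleph_\omega\rangle$ in ${}^{\omega_n}\omega_n$. Then $\mathrm{IND}(\aleph_\omega)$ fails.*

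*Proof.* Let $\mathfrak B$ be $(\mathcal H(\chi),\in)$, for a large $\chi$, expanded by a well ordering and a constant for $\langle g^n_\xi\rangle_{n,\xi}$. Let $M$ be the algebra of all finitary functions on $\aleph_\omega$ definable in $\mathfrak B$ without parameters. Each subalgebra of $M$ is the trace on $\aleph_\omega$ of its Skolem hull in $\mathfrak B$.

A sequence as in 1.1(2) gives strictly decreasing subalgebras $c\ell_M\{\alpha_m:m\ge n\}$. So it suffices to prove:

$(*)$ If $X\subsetneq X'$ are subalgebras of $M$, then $\mathrm{otp}(X)<\mathrm{otp}(X')$.

Let $\beta=\min(X'\setminus X)$ and $\tau=\min(X\setminus\beta)$. The latter exists, as every $\omega_n$ is in $X$. We have $\omega\le\beta<\tau$, and $\tau$ is a limit ordinal.

In fact $\tau$ is regular. Otherwise $\mathrm{cf}(\tau)\in X\cap\tau\subseteq\beta$. Let $c:\mathrm{cf}(\tau)\to\tau$ be the first cofinal map. The least $i$ with $c(i)\ge\beta$ lies in $X'\cap\beta\subseteq X$. So $c(i)\in X\cap[\beta,\tau)$, which is impossible.

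Thus $\tau=\omega_n$ for some $n\ge1$. For $\xi<\eta$ in $X$, the least point from which $g^n_\xi$ stays below $g^n_\eta$ lies in $X\cap\tau\subseteq\beta$. So $\xi\mapsto g^n_\xi(\beta)$ is an order preserving map from $X$ into $X'\cap\tau$. This is a proper initial segment of $X'$. $\square_{4.1}$

**4.2 Conclusion.** *The hypothesis of 4.1 implies $\mathrm{pp}(\aleph_\omega)<\aleph_{\omega_1}$.*

*Proof.* Use 2.2(1) and the regularity of $\mathrm{pp}(\aleph_\omega)$. $\square_{4.2}$

## §5 The bound $\aleph_{\omega_1}$ cannot be lowered

**5.1 Theorem.** *Assume GCH, let $\alpha<\omega_1$, and let $\kappa$ be $\kappa^{+\alpha+2}$-supercompact. Then some generic extension of an inner model of a generic extension of $V$ satisfies ZFC, CH and:*

*(a) $\mathrm{pp}(\aleph_\omega)=2^{\aleph_\omega}=\aleph_{\omega+\alpha+1}$;*

*(b) the hypothesis of 4.1, and hence the failure of $\mathrm{IND}(\aleph_\omega)$.*

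**5.2 Remark.** Three known devices enter the proof.

- Reading a Prikry type model off an iterated ultrapower goes back to Bukovský [Bu] and Dehornoy [De]. Hayut [Ha] derives the properties of such models, including ones with extenders and collapses, from the models along the iteration. We do the same, and need no Prikry lemma.
- Preserving only finitely many cardinals in each block comes from Shelah's models for countable gaps at $\aleph_\omega$ [Sh83].
- Altering a generic filter on the range of an embedding is due to Woodin; see [Cu].

The additional task is to add chains of length $\aleph_\omega$ at every $\omega_n$ without lowering $\mathrm{pp}(\aleph_\omega)$. We force the chains over $V$, where the forcing is highly closed, and prove that the resulting filter is also generic over the ultrapower.

*Proof of 5.1.* Let $\theta=\kappa^{+\alpha+2}$.

**Stage A: the iteration.** Let $j^*:V\to M^*$ witness $\theta$-supercompactness. Let $j:V\to M_1$ be the ultrapower by the derived $(\kappa,j^*(\kappa))$-extender. Then $j(\kappa)=j^*(\kappa)$, and $M_1$ and $M^*$ have the same sets of rank $<j(\kappa)$. Every member of $M_1$ has the form $j(f)(s)$, where $\mathrm{Dom}(f)=[\kappa]^{<\omega}$ and $s\in[j(\kappa)]^{<\omega}$ (see [Cu]). As $M^*$ is closed under $\theta$-sequences, $\mathrm{cf}(j(\kappa))>\theta$. Hence:

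(A1) If $Y\in M_1$ has size $\le j(\kappa)$ in $M_1$, then every sequence of length $\le\theta$ from $Y$ belongs to $M_1$. Also $M_1$ is closed under $\kappa$-sequences.

[For the second statement, given $\langle j(f_i)(s_i):i<\kappa\rangle$, both $\langle j(f_i):i<\kappa\rangle$ and $\langle s_i:i<\kappa\rangle$ are in $M_1$.]

Iterate the extender to get $j_{m,n}:M_m\to M_n$ for $m\le n\le\omega$, with $M_0=V$. The direct limit $M_\omega$ is well founded [Ga], and the iteration from $n$ on is definable in $M_n$. Write
$$j_n=j_{0,n},\qquad\kappa_n=j_n(\kappa),\qquad\theta_n=j_n(\theta),\qquad\lambda=\sup_{n<\omega}\kappa_n=j_\omega(\kappa),\qquad\Theta=j_\omega(\theta).$$
For finite $n$ we have $\kappa_n<\theta_n<\kappa_{n+1}$ and $j_n(\lambda)=\lambda$.

(A2) For $n\le\omega$, every $y\in M_n$ belongs to $j_n(x)$ for some $x$ of size $\le\kappa$. If $|y|\le\kappa_n$ in $M_n$, then also $y\subseteq j_n(x')$ for some $x'$ of size $\le\kappa$.

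[Why? Given $x$, let $x'$ be the union of its members of size $\le\kappa$. For $n=1$ take $x=\mathrm{Rang}(f)$. The case $n=1$ applied in $M_n$, together with the second statement for $n$, gives the case $n+1$. The case $n=\omega$ follows.]

So $j_n$ is continuous at ordinals of cofinality $>\kappa$. Also, if $K$ is $V$-generic for a $\kappa^+$-closed forcing, then $j_n[K]$ generates an $M_n$-generic filter, because $\kappa$ many dense open sets have dense intersection. We call this filter $j_n(K)$. The map $j_n$ extends to an elementary embedding of $V[K]$ into $M_n[j_n(K)]$.

**Stage B: the forcing.** For regular uncountable $\tau<\lambda$, let $\mathbb H_\tau$ be the following Hechler type forcing. A condition $p$ consists of

- a height $\gamma^p$ with $0<\gamma^p<\tau$,
- a support $u^p\in[\lambda]^{<\tau}$,
- functions $p_\xi:\gamma^p\to\tau$ for $\xi\in u^p$.

The condition $q$ extends $p$ if $\gamma^q\ge\gamma^p$, $u^q\supseteq u^p$, $q_\xi\supseteq p_\xi$ for $\xi\in u^p$, and
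$$q_\xi(\beta)<q_\eta(\beta)\qquad\text{whenever }\xi<\eta\text{ are in }u^p\text{ and }\gamma^p\le\beta<\gamma^q .$$
This forcing is $\tau$-closed and adds a $<^*$-increasing sequence of length $\lambda$ in ${}^\tau\tau$. Note that the displayed demand never concerns the values at $0$.

Let $R=\{\kappa^+\}\cup\{\kappa^{+\xi+2}:\xi\le\alpha\}$. It is a countable set of successors of regular cardinals. Write $R$ as an increasing union of finite sets $D_m$, with $\kappa^+,\theta\in D_0$. Let $\mathbb R_m$ be the product of

- $\mathbb H_\tau$, for $\tau\in D_m$;
- $\mathrm{Col}(\tau,\sigma)$, for consecutive members $\tau<\sigma^+$ of $D_m$;
- $\mathrm{Col}(\theta,\kappa_1)$.

Let $\mathbb R^n=\prod_{m\ge n}\mathbb R_m$, with full support. It is $\kappa^+$-closed. The following ZFC fact will be used in several models.

(B1) Let $\sigma=\sigma^{<\sigma}$ be uncountable. A full support product of countably many forcings of the forms $\mathbb H_\tau$ with $\tau\le\sigma$, and $\mathrm{Col}(\tau,\nu)$ with $\tau\le\nu\le\sigma$, is $\sigma^+$-c.c.

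[Why? A condition is given by a countable sequence of heights and a partial function of size $<\sigma$ with values in $\sigma$. Two conditions with the same heights and compatible functions are compatible. Apply the $\Delta$-system lemma.]

(B2) If $\mu\in D_n$, then $\mu$ remains regular after forcing with $\mathbb R^n$.

[Why? For $\mu=\kappa^+$ use closure. Otherwise $\mu=\sigma^+$ with $\sigma>\kappa$ regular. Since $\mu\in D_m$ for all $m\ge n$, each factor is either $\mu$-closed or as in (B1). So $\mathbb R^n$ is the product of a $\mu$-closed forcing and a $\mu$-c.c. forcing, and Easton's lemma applies.]

Fix a $V$-generic $K=\langle K_m:m<\omega\rangle$ for $\mathbb R^0$, and let $K^n=\langle K_m:m\ge n\rangle$.

**Stage C: genericity over $M_1$.** Let $\mathbb R'_m=\mathbb R_m\cap M_1$. This is $\mathbb R_m$ as defined in $M_1$ from $D_m$, $\kappa_1$ and $\lambda$. By (A1), a condition whose supports belong to $M_1$ itself belongs to $M_1$.

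(C1) $K_m\cap M_1$ is an $M_1$-generic filter on $\mathbb R'_m$.

It is a filter, since a common extension of two conditions from $M_1$ can be restricted to the unions of their supports.

Let $\mathcal A\in M_1$ be a maximal antichain of $\mathbb R'_m$, and let $Y$ be the union of all supports of its members. By (B1) in $M_1$, the set $Y$ has size $\le\kappa_1$ there. It suffices to show that $\mathcal A$ is predense in $\mathbb R_m$.

Given $p\in\mathbb R_m$, let $u$ be the union of its supports, so $|u|<\theta$. Put $y(\xi)=\sup(Y\cap(\xi+1))$ for $\xi<\lambda$, and
$$e(\xi)=y(\xi)+\mathrm{otp}\bigl(u\cap[y(\xi),\xi)\bigr)\qquad(\xi\in u).$$
Then $y(\xi)\le e(\xi)\le\xi$, so $e$ is the identity on $u\cap Y$. Also $e$ is strictly increasing. Indeed, let $\xi<\eta$ be in $u$. If $y(\xi)=y(\eta)$ the claim is clear, and otherwise $e(\xi)\le\xi<y(\eta)\le e(\eta)$.

The range of $e$ lies in $\{y(\xi)+\beta:\xi<\lambda,\ \beta<\theta\}$. This set belongs to $M_1$ and has size $\le\kappa_1$ there. So by (A1), the condition $p'$ obtained from $p$ by renaming each coordinate $\xi$ as $e(\xi)$ lies in $\mathbb R'_m$.

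Take $q\in\mathcal A$ and a common extension $r$ of $q$ and $p'$. Define $r'$ with the same collapse components and heights as $r$. In each $\mathbb H_\tau$ give it support $u^q\cup u^p$, and let
$$r'_\xi=r_\xi\quad(\xi\in u^q),\qquad r'_\xi=r_{e(\xi)}\quad(\xi\in u^p).$$
The two clauses agree on $u^q\cap u^p\subseteq Y$. The condition $r'$ extends $q$, and it extends $p$ because $e$ is increasing. This proves (C1).

For $p\in\mathbb R_m$, define $p^*$ by changing the $\mathbb H_\theta$-component as follows: whenever $\beta<\theta$ and $j(\beta)$ is in the support, reset $p_{j(\beta)}(0)$ to $\beta$. Let $K^*_m=\{p^*:p\in K_m\cap M_1\}$.

(C2) $K^*_m$ is an $M_1$-generic filter on $\mathbb R'_m$.

Let $Y\in M_1$ have size $\le\kappa_1$ in $M_1$. By (A2), the set $s_Y=\{(j(\beta),\beta):\beta<\theta,\ j(\beta)\in Y\}$ has size $\le\kappa$, so it belongs to $M_1$. In particular $p^*\in M_1$ whenever $p\in M_1$.

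The map $p\mapsto p^*$ preserves extension. Any condition of $\mathbb R'_m$ weaker than $p^*$ is $q^*$ for some $q\in\mathbb R'_m$ weaker than $p$: restore the values at $0$ from $p$. So $K^*_m$ is a filter.

Let $\mathcal A$ and $Y$ be as in the proof of (C1). Choose $p^0\in K_m\cap M_1$ whose $\mathbb H_\theta$-support includes $\mathrm{Dom}(s_Y)$. Let $\Gamma\in M_1$ be the automorphism of $\mathbb R'_m$ which acts on the $\mathbb H_\theta$-component as follows: for each $(\xi,\beta)\in s_Y$, it applies to $p_\xi(0)$ the transposition of $\beta$ and $p^0_\xi(0)$. By (C1) there is $q\in K_m\cap\Gamma^{-1}[\mathcal A]$. Its supports lie in $Y$, and it is compatible with $p^0$. So $q^*=\Gamma(q)\in\mathcal A$. This proves (C2).

**Stage D: the models $V_n$.** Let $W_n=M_n[j_n(K^n)]$. Using $j_m:V[K^m]\to W_m$, put
$$G_m=j_m(K^*_m),\qquad\mathbb Q_m=j_m(\mathbb R'_m).$$
By elementarity, $G_m$ is $M_{m+1}$-generic for $\mathbb Q_m$. The forcing $\mathbb Q_m$ is the product of Stage B as defined in $M_{m+1}$ from $j_m(D_m)$, $\kappa_{m+1}$ and $\lambda$.

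For $\xi<\theta_{m+1}$, let $\pi_m(\xi)<\theta_m$ be the value at $0$ of the $\xi$-th function which $G_m$ adds at $\theta_m$. Then

(D1) $\pi_m(j_{m,m+1}(\beta))=\beta$ for all $\beta<\theta_m$.

For $m\ge n$, the filter $j_m(K^m)$ is generated by the pointwise image of $j_n(K^m)$ under $j_{n,m}$. The filter $G_m$ is obtained from $j_m(K_m)$, $\mathbb Q_m$ and $j_{m,m+1}\restriction\theta_m$ by the recipe of Stage C. Hence

(D2) $W_m\subseteq W_n$ for $m\ge n$, and $\langle G_m:m\ge n\rangle\in W_n$.

(D3) $G_0\times\dots\times G_{n-1}$ is $W_n$-generic for $\mathbb Q_0\times\dots\times\mathbb Q_{n-1}$, and this forcing is $\kappa_n^+$-c.c. in $W_n$.

[Why? Let $l<n$. By the images of (A1) and the closure of the forcings, $M_{l+1}$, $M_n$, $W_{l+1}$ and $W_n$ have the same $\kappa_{l+1}$-sequences of ordinals. So they define the same $\mathbb Q_l$. By (B1), an antichain of $\mathbb Q_l$ in $W_{l+1}$ has size $\le\kappa_{l+1}$, and so belongs to $M_{l+1}$. Thus $G_l$ is generic over $W_{l+1}$, and hence over its submodel $W_n[G_{l+1}\times\dots\times G_{n-1}]$. Now use the product lemma and downward induction on $l$. The chain condition is (B1) in $W_n$ with $\sigma=\kappa_n$.]

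Let $V_n=W_n[G_0\times\dots\times G_{n-1}]$, so $V_0=V[K]$. From (B2), elementarity, (D2) and (D3) we get:

(D4) $M_n\subseteq V_n$ and $\langle G_m:m<\omega\rangle\in V_n$. For $\mu\in D_n$, the cardinal $j_n(\mu)$ is regular in $V_n$.

**Stage E: a model inside all the $V_n$.** For $\beta<\Theta$ and $n<\omega$, choose $m\ge n$ with $\beta\in\mathrm{Rang}(j_{m,\omega})$ and let
$$f_\beta(n)=\pi_n\circ\dots\circ\pi_{m-1}\bigl(j_{m,\omega}^{-1}(\beta)\bigr)<\theta_n .$$
By (D1) this does not depend on $m$. Since $m$ can be taken as large as we please, $\bar f=\langle f_\beta:\beta<\Theta\rangle$ belongs to every $V_k$.

By GCH in $M_\omega$, some $A_0\subseteq\Theta$ in $M_\omega$ codes $\mathcal H(\Theta)^{M_\omega}$. Using Gödel pairing, let $A\subseteq\Theta$ code $A_0$, $\bar f$, and the sequence of all collapsing maps and chains given by the $G_m$. Then $A\in V_n$ for all $n$. So
$$N=L[A]$$
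is a model of ZFC included in every $V_n$.

(E1) The cardinals of $N$ in $(\kappa,\lambda)$ are exactly the members of $\bigcup_m j_m(D_m)$. In particular $\lambda=\kappa^{+\omega}$ in $N$.

[Why? These ordinals are regular in $N$ by (D4). A cardinal of $N$ below $\Theta$ is a cardinal of $M_\omega$, and $M_\omega$ has the same cardinals $\le\theta_m$ as $M_m$. For consecutive $\tau<\sigma^+$ in $D_m$, the model $N$ has a map from $j_m(\tau)$ onto $j_m(\sigma)$. It also has a map from $\theta_m$ onto $\kappa_{m+1}$, and the successor of $\kappa_{m+1}$ in $M_\omega$ is $\min j_{m+1}(D_{m+1})$.]

(E2) For every $\mu\in R$, the ordinal $j_\omega(\mu)$ is regular in $N$.

[Why? Let $\mu'\in(\kappa,\theta]$ be regular in $V$. By (A2) applied in $M_n$, the map $j_{n,\omega}\restriction j_n(\mu')\in M_n$ is increasing and cofinal in $j_\omega(\mu')$. So $j_\omega(\mu')$ and $j_n(\mu')$ have the same cofinality in $V_n$.

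Let $\nu=\mathrm{cf}^N(j_\omega(\mu))$. For all large $n$ we have $\mu\in D_n$, and then
$$\mathrm{cf}^{V_n}(\nu)=\mathrm{cf}^{V_n}(j_\omega(\mu))=j_n(\mu)>\kappa_n .$$
So $\nu\ge\lambda$, and $\nu>\lambda$ by (E1). As $\nu$ is regular in $M_\omega$ and $(\kappa,\theta]$ contains only countably many cardinals, $\nu=j_\omega(\mu')$ for some regular $\mu'\in(\kappa,\mu]$. For large $n$ we get $j_n(\mu)=\mathrm{cf}^{V_n}(\nu)\le j_n(\mu')$. Hence $\mu'=\mu$.]

The order type of $R$ is at least $\alpha+1$. So in $N$ the cardinal $\Theta$ is regular and $\Theta\ge\lambda^{+\alpha+1}$.

(E3) In $N$, the sequence $\bar f$ is increasing and cofinal in $\prod_n\theta_n$ modulo the finite sets.

[Why? We have $f_\beta(n)=j_{n,\omega}^{-1}(\beta)$ for all large $n$, so $\bar f$ is increasing. Any $h\in N\cap\prod_n\theta_n$ lies in $V[K]$, hence in $V$. Each $j_n$ is continuous at $\theta$, so some $\delta<\theta$ satisfies $h(n)<j_n(\delta)=f_{j_\omega(\delta)}(n)$ for all $n$.]

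Finally, $V[K]$, $V$, $M_\omega$ and $N$ have the same subsets of $\kappa$, and $N\models2^\kappa=\kappa^+$ by the choice of $A_0$.

**Stage F: the final model.** Force over $N$ with $\mathrm{Col}(\omega,\kappa)$. Now CH holds and $\lambda=\aleph_\omega$. By (E1), every $\omega_n$ with $n\ge1$ carries one of the chains of length $\lambda$ coded in $A$.

The forcing has size $\kappa$, so cofinalities above $\kappa$ and (E3) are preserved. Thus $\mathrm{pp}(\aleph_\omega)\ge\Theta\ge\aleph_{\omega+\alpha+1}$. By 1.2(4), $\aleph_{\omega+\alpha+1}\in\mathrm{pcf}\{\aleph_n:2\le n<\omega\}$.

Lastly force with $\mathrm{Col}(\aleph_{\omega+\alpha+1},2^{\aleph_\omega})$. This adds no sequences of length $<\aleph_{\omega+\alpha+1}$. So it preserves CH, the chains, the cardinals up to $\aleph_{\omega+\alpha+1}$, and the membership of that cardinal in the pcf. It makes $2^{\aleph_\omega}=\aleph_{\omega+\alpha+1}$. Hence (a) and (b) hold. $\square_{5.1}$

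**5.3 Conclusion.** *The implication "$\mathrm{pp}(\aleph_\omega)>\aleph_\gamma\Rightarrow\mathrm{IND}(\aleph_\omega)$" holds in ZFC for $\gamma=\omega_1$. Relative to a supercompact cardinal, it can fail for any prescribed countable $\gamma$, even under CH. Likewise the bound in 4.2 is exact.*

## §6 What remains open

The chains of 4.1 imply $2^{\aleph_1}>\aleph_\omega$. So 5.1 settles the bound for pp, but it does not answer the following.

**6.1 Question.** If $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}>\aleph_{\omega+1}$, does $\mathrm{IND}(\aleph_\omega)$ hold?

For general $\mathfrak a$ we have not removed the extra hypotheses altogether.

**6.2 Question.** If $\mathfrak a$ is countable and $\mathrm{pcf}(\mathfrak a)$ is uncountable, does $\mathrm{IND}(\sup\mathfrak a)$ hold?

In a counterexample with $|\mathrm{pcf}(\mathfrak a)|<\min\mathfrak a$, the rank must be countable by [Sh513, 2.6], and every ultrafilter on $\mathfrak a$ must be decided by 3.2.
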